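# Gaussian Fluctuations as a Lower Bound in Chaotic Eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srednicki and Stiernelof computed the fluctuations of the autocorrelation function of a billiard eigenstate from Berry's conjecture that the eigenstate is gaussian. We prove, with no statistical hypothesis, that their covariance formula is an asymptotic lower bound for true eigenstates, with the same constant. This holds for every quantum ergodic sequence in an ergodic planar billiard whose boundary contains a focusing arc. The ensemble average is replaced by an average over the position of the averaging region. That region may have any shape, and any size $r$ with $k^{-1}\ll r\le k^{-1/2-\epsilon}$, where $k$ is the wave number. In the stadium, a bound of the same order holds for the intensity of every eigenstate. We also show that the formula holds with equality if Berry's law for the two-point function is sufficiently accurate on one coarser scale. We do not prove this last condition.

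---

Chaotic billiards in the plane are the standard testing ground for statistical theories of quantum eigenstates. These theories reproduce numerical data well, but they start from a conjecture, and few of their quantitative predictions have been proved for actual eigenstates. Here we take one such prediction, the size of the fluctuations in the autocorrelation function, and derive it as a lower bound from the Schrödinger equation.

Let $B$ be a bounded domain with piecewise smooth boundary and area $A_B$, and let $\psi$ be a real solution of

$$(\nabla^2+k^2)\psi=0\ \text{ in }B,\qquad \psi=0\ \text{ on }\partial B,\qquad \int_B d^2x\,\psi^2=A_B. \tag{1}$$

The role of $\hbar$ is played by $h=1/k$. Fix a bounded measurable set $S$ of area $A_S>0$, and put $w=1_S/A_S$. The autocorrelation function for the averaging region $x+rS$ is

$$C_x(s)=\int d^2x'\,w(x')\,\psi(x+rx'+\tfrac12 s)\,\psi(x+rx'-\tfrac12 s). \tag{2}$$

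Berry [1] conjectured that a chaotic $\psi$ behaves locally as a gaussian random field, for which $C_x(s)$ has mean $J_0(k|s|)$. Srednicki and Stiernelof [2] computed the covariance that follows from this conjecture. Write $\omega=(\cos\theta,\sin\theta)$, $\omega^\perp=(-\sin\theta,\cos\theta)$ and $\hat w(q)=\int d^2x\,w\,e^{-iq\cdot x}$. Their result for $kr\gg1$ is

$$\Delta^G(s_1,s_2)=\frac{2}{kr}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Gamma(\theta)\cos(k\omega\cdot s_1)\cos(k\omega\cdot s_2),\qquad \Gamma(\theta)=\int\frac{d\tau}{2\pi}\,|\hat w(\tau\omega^\perp)|^2. \tag{3}$$

Here $A_S^2\Gamma(\theta)$ is the integral of the squared length of the chords of $S$ in the direction $\theta$. For the unit disk $\Gamma=16/3\pi^2$, which gives their main formula,

$$\Delta^G(s_1,s_2)=\frac{16}{3\pi^2kr}\Bigl[J_0(k|s_1-s_2|)+J_0(k|s_1+s_2|)\Bigr]. \tag{4}$$

This prediction agrees with numerical eigenstates [2,3]. Within random wave models it has been extended to general weights [4] and to central limit theorems [5]. Gass, Peccati and Stecconi [6] have recently identified the limiting fluctuation field in every dimension. All of these derivations take the wave to be gaussian.

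Less is known for true eigenfunctions. In an ergodic billiard with piecewise smooth Lipschitz boundary, a density-one subsequence of any eigenbasis is *quantum ergodic*, that is, equidistributed in phase space [7]. This yields the mean $J_0$ [3], but not the fluctuations. There are also equidistribution results on shrinking balls for negatively curved manifolds [8] and arithmetic surfaces [9]. Closest to our subject, Wigman and Yesha [10] found the variance of $C_x(0)$ with respect to $x$ on the flat torus. They assume flatness conditions on the Fourier coefficients, and their $kr$ is at most a power of $\log k$. We know of no corresponding lower bound for the eigenstates of a chaotic billiard.

As in [10], we keep the eigenstate fixed and move the region. Let $B_r$ be the set of points of $B$ farther than $cr$ from the boundary, with $c>\sup_S|x|$ fixed, and define

$$\Delta(s_1,s_2)=\frac1{A_B}\int_{B_r}d^2x\,\bigl[C_x(s_1)-J_0(k|s_1|)\bigr]\bigl[C_x(s_2)-J_0(k|s_2|)\bigr]. \tag{5}$$

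We consider sequences of eigenstates with $k\to\infty$ and

$$\delta\equiv\frac1{kr}\to0,\qquad r\le k^{-1/2-\epsilon}, \tag{6}$$

where $0<\epsilon<\frac12$ is fixed. Thus $\delta\ge h^{1/2-\epsilon}$. "Negligible" will mean $O(h^N)$ for every $N$.

We aim to show that $\Delta-\Delta^G$ is asymptotically positive semidefinite; the precise statement is (27). We first bound the variance from below by a positive term, of at least the gaussian size, minus a correction. We then show that, because rays come to a focus, a large correction would itself force a large variance.

Fix finitely many vectors $\sigma_i$ and real numbers $c_i$. Put $s_i=\sigma_i/k$ and

$$X(x)=\sum_i c_i\bigl[C_x(s_i)-J_0(k|s_i|)\bigr],\qquad \phi(\xi)=\sum_i c_i\cos(\sigma_i\cdot\xi). \tag{7}$$

We need a lower bound on $\liminf\delta^{-1}\int_{B_r}X^2$. Passing to a subsequence that attains this lower limit, we may assume

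$$\int_{B_r}d^2x\,X^2=O(\delta), \tag{8}$$

since otherwise there is nothing to prove. We may also assume that $\phi(\omega)$ is not identically zero, so that it vanishes in only finitely many directions.

Let ${\rm Op}$ denote semiclassical Weyl quantization. Along a further subsequence, $\langle\psi,{\rm Op}(a)\psi\rangle\to\int a\,d\mu$ for all $a\in C_c^\infty(B\times\mathbb R^2)$, where $\mu$ is a measure on positions and directions. Quantum ergodicity means that $\mu$ equals $\mu_L=d^2x\,d\theta/2\pi$. We leave $\mu$ arbitrary for now.

On any closed disk $D\subset B$, the eigenfunction agrees up to a negligible error with

$$Ef(x)=(2\pi h)^{-1/2}\int_0^{2\pi}d\theta\,f(\theta)e^{ik\omega\cdot x},\qquad \|f\|_2=O(1),\qquad f(\theta+\pi)=\overline{f(\theta)}. \tag{9}$$

To see this, take two slightly larger concentric disks in $B$, of radii $R_1<R_2$, and expand $\psi$ in the waves $J_l(k|x|)e^{il\arg x}$ about their center. By Debye's asymptotics, the terms with $|l|>kR_1$ are exponentially small on $D$. For the other terms $\int_0^{R_2}J_l(kt)^2t\,dt\ge {\rm const}\cdot h$, which bounds $\|f\|_2$.

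Label oriented lines by $(\theta,b)$, with $x\cdot\omega^\perp=b$. Let $\mathcal R$ be the Radon transform, and $\mathcal R^*F(x)=\int d\theta\,F(\theta,x\cdot\omega^\perp)$ its adjoint. For a bounded multiplier $m(\theta,\tau)$, define

$$W_m(\theta,b)=\frac1{2\pi h}\int_{-\pi}^{\pi}dt\;m(\theta,\tau)\,f(\theta+\tfrac t2)\overline{f(\theta-\tfrac t2)}\,e^{i\tau b},\qquad \tau=2k\sin\tfrac t2. \tag{10}$$

Then $|W_m|\le Ch^{-1}\sup|m|$. For $m=1$ we write $W$; this is the Wigner function on lines of Wolf, Alonso and Forbes [11]. Multiplying two copies of (9) gives the exact identity

$$Ef(x+\tfrac12y)\,Ef(x-\tfrac12y)=\mathcal R^*W_m(x),\qquad m=e^{ik\cos(t/2)\,y\cdot\omega}. \tag{11}$$

Let $\eta(\theta)$ be smooth, real and $\pi$-periodic, and put

$$m_X=\hat w(-r\tau\omega^\perp)\,\phi(\cos\tfrac t2\;\omega),\qquad m_\eta=\eta(\theta+\tfrac t2)\,\eta(\theta-\tfrac t2). \tag{12}$$

Inside $D$ we have $X+{\rm const}=\mathcal R^*W_{m_X}$ up to a negligible error. Also $[E(\eta f)]^2=\mathcal R^*W_{m_\eta}$. Both multipliers are invariant under $(\theta,\tau)\to(\theta+\pi,-\tau)$. They are therefore functions of the wave vector $\tau\omega^\perp$, and the corresponding $W_m$ are functions of unoriented lines.

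Choose a real smooth cutoff $\chi$ supported inside $D$, and require $\eta^2<|\phi(\omega)|$ on the support of $\eta$. Set

$$u=\chi\,E(\eta f),\qquad M_y(x)=u(x+\tfrac12y)\,u(x-\tfrac12y).$$

Fix an integer $n$ and put $\nu=\epsilon/16n$. Let $\rho$ be one of the $n$ numbers $h^{1/2-\epsilon/2+4j\nu}$, $0\le j<n$, to be chosen later, and let $K=h^{-\nu}/\rho$. Then $h^{1/2}\ll\rho\ll\delta$ and $K\ll h^{-1/2}$. Let $P$ be the projection onto wave vectors of length at most $K$. For a real even function $g(q)=\int d^2y\,U(y)e^{iq\cdot y}$, define

$$V[g]=\int\frac{d^2q}{(2\pi)^2}\,g(q)\,|\widehat{u^2}(q)|^2,\qquad Q[g]=2\int d^2y\,U(y)\,\|PM_y\|_2^2. \tag{13}$$

In place of the gaussian pairing rule used in [2], we use the geometry of four points on a circle, as in the work of Fefferman and Zygmund [12]. The transform $\hat u$ is negligible, and rapidly decreasing, outside the annulus $\bigl||\xi|-k\bigr|\le h^{-\nu/2}$. Take $\xi_1,\dots,\xi_4$ in this annulus with sum zero, and put $q_j=\xi_1+\xi_{j+1}$ for $j=1,2,3$. Then

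$$\sum_j|q_j|^2=\sum_i|\xi_i|^2,\qquad 2q_2\cdot q_3=|\xi_1|^2+|\xi_2|^2-|\xi_3|^2-|\xi_4|^2=O(kh^{-\nu/2}), \tag{14}$$

and likewise for the other two scalar products. The longest $q_j$ is thus longer than $k$, and the other two have components $O(h^{-\nu/2})$ along it. Only one perpendicular direction is available. Hence *the product of the lengths of the two shorter vectors is $O(kh^{-\nu/2})$.*

In particular, if $k\rho\le|q_1|\le k$, exactly one of $q_2,q_3$ has length at most $K$. Now $V[g]$ is the integral of $(2\pi)^{-6}g(q_1)\prod_i\hat u(\xi_i)$ over $\sum_i\xi_i=0$. The quantity $Q[g]$ is twice the same integral restricted to $|q_2|\le K$. Exchanging $\xi_3$ and $\xi_4$ exchanges $q_2$ and $q_3$. Therefore, up to a negligible error,

$$V[g]=Q[g]\qquad\text{if $g$ is bounded and supported in }k\rho\le|q|\le k. \tag{15}$$

This is related to the Fourier invariance of the phase-space correlations of a pure state [13].

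Let $0\le\beta\le1$ be smooth and radial, equal to one up to radius 1 and zero beyond radius 2. Let $\beta_+$ be smooth, radial and supported in the unit disk, with $0\le\beta_+\le\beta_+(0)=1$ and nonnegative Fourier transform. For a large constant $\Lambda$, put

$$g_r(q)=|\hat w(rq)|^2\beta_+(rq/\Lambda),\qquad g_0(q)=g_r(q)\,\beta(q/k\rho), \tag{16}$$

with kernels $U_r$ and $U_0$. Note that $U_r\ge0$. The difference $g_r-g_0$ is supported in the shell $k\rho\le|q|\le\Lambda/r$, so (15) applies to it.

We first compare $V[g_r-g_0]$ with the variance of $X$. The Fourier transform of $\chi^2\mathcal R^*W_m$ is

$$\frac1{2\pi h}\int d\theta\,dt\;m(q')\,f(\theta+\tfrac t2)\overline{f(\theta-\tfrac t2)}\;\widehat{\chi^2}(q-q'),\qquad q'=\tau\omega^\perp .$$

Near the shell, both multipliers (12) have gradient $O(1/k\rho)$, and $h^{-1}d\theta\,dt$ is comparable to $d^2q'/|q'|$. By Young's inequality, replacing $m(q')$ by $m(q)$ causes an error whose squared $L^2$ norm on the shell is $O\bigl(h^{-1}(k\rho)^{-3}\|f\|_2^4\bigr)$. This is $O(h^{1/2})=o(\delta)$.

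On the shell $t=O(\delta)$, so our condition on $\eta$ gives $|m_\eta(q)\hat w(rq)|\le|m_X(q)|$ for small $h$. Consequently

$$\|\chi^2X\|_2\ \ge\ V[g_r-g_0]^{1/2}-o(\delta^{1/2}). \tag{17}$$

Next we bound $Q[g_r]$ from below. Let $J_\eta(y)=\int\frac{d\theta}{2\pi}\,\eta^2\cos(k\omega\cdot y)$. Completing a square gives

$$\|PM_y\|_2^2\ge2J_\eta(y)\langle PM_y,\chi^2\rangle-J_\eta(y)^2\int\chi^4 .$$

Up to $O(|y|)$ and a negligible term, $\langle PM_y,\chi^2\rangle$ equals $\int\frac{d^2\xi}{(2\pi)^2}|\widehat{\chi u}|^2e^{i\xi\cdot y}$. Integrated against $U_r$, this error is $O(r)=o(\delta)$.

Let $\Gamma_\Lambda$ be defined as in (3), with an extra factor $\beta_+(\tau\omega^\perp/\Lambda)$. Rescaling the angle by $\delta$ gives, uniformly on the annulus,

$$\int d^2y\,U_rJ_\eta\,e^{i\xi\cdot y}=\int\frac{d\theta}{2\pi}\,\eta^2g_r(\xi-k\omega)=\delta\bigl[(\eta^2\Gamma_\Lambda)(\arg\xi)+o(1)\bigr].$$

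Setting $\xi=k\omega$ and integrating against $\eta^2$ also evaluates $\int U_rJ_\eta^2$. By (9) and Schur's test, $\widehat{\chi u}=\eta(\arg\xi)\,\widehat{\chi^2\psi}+O(h)$ in $L^2$. The definition of $\mu$ now yields

$$Q[g_r]\ \ge\ 2\delta\int\chi^4\eta^4\,\Gamma_\Lambda\;d(2\mu-\mu_L)-o(\delta). \tag{18}$$

It remains to control the correction $Q[g_0]$, and equidistribution does not suffice for this. Consider a real sum of $N$ plane waves with equal amplitudes and equally spaced directions, where $1\ll N\ll kr$. It is equidistributed. Yet for a disk $|\hat w(q)|^2=O(|q|^{-3})$, so the mean square of $C_x(0)-1$ over the plane is $O(N^2\delta^3)=o(\delta)$. The walls of the billiard must be used to exclude such behavior.

To this end we express $Q[g_0]$ in terms of the Wigner function. Let $a(\theta,b)$ be a cutoff equal to one near all lines that meet ${\rm supp}\,\chi$ with direction in ${\rm supp}\,\eta$. Put $F=aW_{m_\eta}$. Write $\tilde F(\theta,\tau)$ for its Fourier transform in $b$, and $\hat F(\zeta)$, $\zeta=(l,\tau)$, for its transform in both variables. From (10) and the Schwarz inequality in $\theta$, we have $|\hat F(\zeta)|\le C$ for $|\zeta|\le h^{-1/2}$.

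Since $|U_0(y)|\le C_N(k\rho)^2(1+k\rho|y|)^{-N}$, only $|y|\le h^{1/2}$ matters. Put $\chi_y=\chi(x+\frac12y)\chi(x-\frac12y)$. Up to a negligible error, (11) gives

$$PM_y=P\,\chi_y\int\frac{d\tau}{2\pi}\,\beta(\tau/2K)\,H_\tau,\qquad H_\tau=\int d\theta\,\tilde F(\theta,\tau)\,e^{i\tau x\cdot\omega^\perp+ik\cos(t/2)\,y\cdot\omega}. \tag{19}$$

The factor $\beta$ may be inserted because $P\chi_y$ removes $|\tau|\ge2K$. The cutoff $a$ may then be inserted for two reasons. At these frequencies $m_\eta$ confines $\theta$ to within $o(1)$ of ${\rm supp}\,\eta$. Moreover, the $j$th $\tau$-derivative of $\beta(\tau/2K)e^{ik\cos(t/2)y\cdot\omega}$ is $O(K^{-j})$, so this multiplier acts locally in $b$.

Choose a Schwartz function $\chi_1\ge|\chi_y|$ with compactly supported Fourier transform. The functions $\chi_1H_\tau$ and $\chi_1H_{\tau'}$ are orthogonal unless $|\tau|-|\tau'|=O(1)$. Hence

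$$\|PM_y\|_2^2\le C\int_{|\tau|\le4K}d\tau\,\|\chi_1H_\tau\|_2^2+\text{negligible}.$$

The phase in $H_\tau$ is $p\cdot\omega$, where $p$ is $k\cos(t/2)\,y$ plus $\tau$ times a quarter-turn of $x$. Thus

$$H_\tau=\sum_l i^l\,\hat F(l,\tau)\,J_l(|p|)\,e^{il\arg p}.$$

Under the measure $\chi_1(x)^2|U_0(y)|\,d^2x\,d^2y$, the vector $p$ has density at most $C_NZ^{-2}(1+|p|/Z)^{-N}$, where $Z=|\tau|+1/\rho$. This bound is radial, so different values of $l$ decouple. We now use $\int_0^RJ_l(t)^2t\,dt\le CR$, which holds uniformly in $l$, and $|J_l(t)|\le(e/4)^{|l|}$ for $t\le|l|/2$. The result is

$$|Q[g_0]|\ \le\ \sum_l\int_{|\tau|\le4K}d\tau\;Z^{-1}\Psi(|l|/Z)\,|\hat F(l,\tau)|^2+\text{negligible}, \tag{20}$$

where $\Psi$ is bounded, rapidly decreasing and independent of $n$. The weight in (20) is at most $C\min(\rho,1/|\zeta|)$. It is negligible for $|\zeta|\ge h^{-2\nu}/\rho$.

We therefore need a bound on $F$ in the Sobolev space $H^{-1/2}$, but only at intermediate frequencies. Consider $h$-dependent distributions, on the plane or on the space of lines, which are locally bounded by a power of $1/h$ in some Sobolev norm. Let $\Pi_{\alpha\gamma}$ retain the frequencies $h^{-\alpha}\le|\zeta|\le h^{-\gamma}$. Call $F_1$ *small in $H^d$* if, for every cutoff $a_1$,

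$$\|\Pi_{\alpha\gamma}(a_1F_1)\|_{H^d}=O(\delta^{1/2})\qquad\text{for all }0<\alpha<\gamma<\tfrac12. \tag{21}$$

Suppose that $T$ is bounded from $H^d$ to $H^{d-j}$ for every $d$, uniformly in $h$. Then $\Pi_{\alpha\gamma}T(1-\Pi_{\alpha'\gamma'})$ is negligible when $\alpha'<\alpha$ and $\gamma<\gamma'$. To see this, take $d$ large and positive for the low frequencies, and large and negative for the high ones. Hence $T$ takes functions small in $H^d$ to functions small in $H^{d-j}$. This covers changes of variable, pseudodifferential operators and the Radon transform. Smoothing operators contribute negligibly on each band.

We can thus microlocalize in the usual way. Let $\zeta\neq0$ be a covector at a line $z$. Call $F_1$ *small at* $(z,\zeta)$ if $TF_1$ is small in $H^{-1/2}$ for some fixed pseudodifferential operator $T$ of order zero that is elliptic there. If this holds for every $\zeta$, then $F_1$ is small in $H^{-1/2}$ near $z$.

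Since $h^{1/2}|\zeta|\le1$ on each band, smallness at a covector passes from $F_1$ to $F_2$ whenever

$$F_2\simeq\sum_{j\ge0}h^{j/2}T_jF_1. \tag{22}$$

Here $T_j$ is a differential operator of order at most $j$, with coefficients smooth uniformly in $h$. The sign $\simeq$ means that on each band the remainder is below any prescribed power of $h$ once enough terms are kept. Taylor expansion of $m_\eta$ in $h^{1/2}\tau$ gives such a relation from $W$ to $W_{m_\eta}$. For $|\tau|\le h^{-1/2}$ we have $m_X=\phi(\omega)+O(h^\epsilon)$ by (6). Taylor expansion of $1/m_X$ therefore gives such a relation from $W_{m_X}$ to $W$ wherever $\phi(\omega)\ne0$.

Covectors have a simple optical meaning. The kernel of $\zeta$ is an infinitesimal one-parameter family of lines near $z$, which we call a *thin beam*. The beam has a focus at $x_0$ exactly when $\zeta$ is conormal to the set of lines through $x_0$. We establish two facts about thin beams.

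First, *$W$ is small at any thin beam that has a focus inside $D$ and a direction with $\phi(\omega)\neq0$.* Let $\chi_0$ be a cutoff inside $D$, equal to one at the focus. By (8), $\chi_0\mathcal R^*W_{m_X}$ is small in $H^0$. The Radon transform gains half a derivative, so $\mathcal R\chi_0\mathcal R^*W_{m_X}$ is small in $H^{1/2}$.

On unoriented lines, the kernel of $\mathcal R\chi_0\mathcal R^*$ is a multiple of $\chi_0(z\cap z')/|\sin(\theta-\theta')|$. This is a pseudodifferential operator of order $-1$, elliptic at the beams whose focus lies where $\chi_0\ne0$. (It is the basic microlocal fact of tomography [14].) Hence $W_{m_X}$ is small at the beam, and by (22) so is $W$.

Second, *smallness travels with a thin beam along any regular segment of a trajectory.* A regular segment is a finite one, with interior endpoints, whose reflections are all transversal and at smooth boundary points. Along such a segment the Dirichlet wave group is microlocally a Fourier integral operator for the billiard flow $\Phi$ [15]. Egorov's theorem, with the usual stationary phase remainder [16], then reads

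$$\langle\psi,{\rm Op}(a)\psi\rangle=\sum_{j<N}h^j\langle\psi,{\rm Op}(L_j(a\circ\Phi))\psi\rangle+O\bigl(h^{N-N_0}\|a\|_{C^{2N+N_0}}\bigr). \tag{23}$$

Here $a(x,\xi)$ is any symbol supported in a small fixed neighborhood of the final point. The $L_j$ are differential operators of order at most $2j$, with $L_0=1$, and $N_0$ is independent of $N$.

We apply (23) to symbols whose derivatives of order $j$ are $O(h^{-1-\gamma j})$, with $\gamma<\frac12$. The remainder can then be made smaller than any power of $h$. For such a symbol supported over a disk, (9) gives, up to a negligible error,

$$\langle\psi,{\rm Op}(a)\psi\rangle=\frac1{2\pi h}\int d\theta\,dt\,f(\theta+\tfrac t2)\overline{f(\theta-\tfrac t2)}\int d^2x\;a(x,\cos\tfrac t2\,\omega)\,e^{i\tau x\cdot\omega^\perp}. \tag{24}$$

Only $|\tau|\le h^{-1/2}$ contributes. Expand $a$ in powers of $\cos\frac t2-1$, which is a series in $(h\tau)^2$, and trade each $\tau$ for an $x$-derivative. This pairs $W$ with a series of line integrals of $a$ and its derivatives. The factor $h^{2j}$ multiplies at most $3j$ derivatives, and for $j\ge1$ at least one of them is radial in $\xi$.

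Let $W$ and $W'$ belong to disks around the initial and final points. Take a test function $a_0(\theta,b)$ supported near the final line, with derivative bounds as above. These functions suffice to test the band norms in (21). Let $a(x,\xi)$ be the value of $a_0$ on the line through $x$ with direction $\xi$, multiplied by a bump of unit integral in $x\cdot\omega$ and by a cutoff equal to one near $|\xi|=1$. The left side of (23) is then $\int d\theta\,db\,W'a_0$, up to a negligible error.

The reflections map lines to lines by a local diffeomorphism $\kappa$, so $a\circ\Phi$ is $a_0\circ\kappa$ times a fixed cutoff. Using (24) on the right side of (23) and integrating by parts, we obtain

$$W'\simeq\sum_jh^jL_j'(W\circ\kappa^{-1}),$$

with $L_j'$ of order at most $2j$. This has the form (22). Since $\kappa$ carries each thin beam to its reflected image, the second fact follows, in either direction of time.

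Let $\mathcal G$ be the set of points $(x,\theta)$ lying on a regular segment with two properties: $\phi(\omega)\ne0$ along it, and every thin beam along it has a focus in the interior of $B$. The transverse displacement of a beam is a nonzero affine function on each chord, so its zeros are simple. The set of beams is compact. Hence $\mathcal G$ is open, and it is clearly invariant under reversal of direction. By our two facts, $W$ is small in $H^{-1/2}$ near the line through any point of $\mathcal G$ over the interior of $D$.

Assume now that ${\rm supp}\,\chi\times{\rm supp}\,\eta\subset\mathcal G$. We can then choose the cutoff in $F$ so that $F$ is small in $H^{-1/2}$. With $\alpha=\epsilon/8$ and $\gamma=\frac12-\frac\epsilon4$, this gives

$$\sum_l\int d\tau\;1\{h^{-\alpha}\le|\zeta|\le h^{-\gamma}\}\,\frac{|\hat F(\zeta)|^2}{|\zeta|}\ \le\ C_0\,\delta, \tag{25}$$

where $C_0$ does not depend on $n$.

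Return to (20). The frequencies below $h^{-\alpha}$ contribute $O(\rho h^{-2\alpha})=o(\delta)$. Those between $h^{-\alpha}$ and $h^\nu/\rho$ contribute $O(h^\nu\delta)$, by (25). This leaves the band $h^\nu/\rho\le|\zeta|\le h^{-2\nu}/\rho$. For the $n$ allowed values of $\rho$, these bands are disjoint and lie within the range of (25). One of them therefore carries at most $C_0\delta/n$. Choosing that $\rho$ for each $h$, we get

$$|Q[g_0]|\le C\delta/n+o(\delta).$$

We combine this with (15), (17) and (18), and let first $h\to0$, then $n\to\infty$, then $\Lambda\to\infty$. This gives

$$\liminf\ \delta^{-1}\int\chi^4X^2\ \ge\ 2\int\chi^4\eta^4\,\Gamma\,d(2\mu-\mu_L).$$

Let $\mathcal G'\subset\mathcal G$ be open and invariant under reversal. Given a compact subset of $\mathcal G'$, choose finitely many $\chi_j$ of small support, with $\sum_j\chi_j^4\le1$ and equality over that subset. Choose admissible $\eta_j$, with ${\rm supp}\,\chi_j\times{\rm supp}\,\eta_j\subset\mathcal G'$, such that $\eta_j^4$ is close to $\phi^2$ on the directions of the subset over ${\rm supp}\,\chi_j$. Summing over $j$ and exhausting $\mathcal G'$, we obtain by dominated convergence

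$$\liminf\ \delta^{-1}\int_{B_r}d^2x\,X^2\ \ge\ 2\int_{\mathcal G'}\phi(\omega)^2\,\Gamma(\theta)\;d(2\mu-\mu_L). \tag{26}$$

The size of $\mathcal G$ is a question of geometrical optics. Consider a reflection from the inside of a circle, and let $\ell$ be the length of the chord that the ray cuts from the full circle. Let $v$ be the transverse displacement of a thin beam as a function of distance from the reflection, with signs chosen to make it continuous. The mirror equation says that $v'$ jumps by $-4v(0)/\ell$, so

$$v(\ell)+v(-\ell)=-2v(0).$$

If $v(0)\neq0$, the beam therefore has a focus strictly inside the circle. Also, $v$ cannot vanish at two successive reflections. In a circle, every thin beam thus has an interior focus on one of any three successive chords.

Now suppose that $\partial B$ contains a *focusing arc*, meaning a smooth arc of nonzero curvature along which $B$ is locally convex. For nearly glancing rays on this arc, the linear relations among the values of $v$ at four successive reflections tend to those of the circle. By compactness of the set of beams, the same conclusion holds for an open set of rays. If the billiard is ergodic, almost every trajectory is regular and enters this open set. Almost every trajectory also avoids the finitely many zeros of $\phi(\omega)$. Hence $\mathcal G$ has full Liouville measure.

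Setting $\mu=\mu_L$ and $\mathcal G'=\mathcal G$ in (26), and comparing with (3), we arrive at our central result.

*Let $B$ be an ergodic billiard whose boundary contains a focusing arc. Along every quantum ergodic sequence of eigenstates, for any shape $S$, any $r$ satisfying (6), any fixed vectors $ks_i$ and any real $c_i$,*

$$\boxed{\ \liminf_{k\to\infty}\ kr\sum_{i,j}c_ic_j\bigl[\Delta(s_i,s_j)-\Delta^G(s_i,s_j)\bigr]\ \ge\ 0.\ } \tag{27}$$

Let us draw some consequences. For a disk, (27) says that the root-mean-square deviation of $C_x(s)$ from $J_0(k|s|)$ is asymptotically at least

$$\Bigl(\frac{16}{3\pi^2kr}\Bigr)^{1/2}\bigl[1+J_0(2k|s|)\bigr]^{1/2},$$

which is exactly the amplitude predicted in [2]. At $s=0$ this limits the rate of quantum ergodicity on small scales. For large $k$, some disk of radius $r$ has a mean intensity that differs from one by more than $(kr)^{-1/2}$. Since the stadium is ergodic [17], these statements apply to a density-one sequence of its eigenstates.

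For the intensity in the stadium we can dispense with quantum ergodicity. Let $A_c$ be the total area of the two semicircular caps, and let $S$ be the unit disk. *Along the full sequence of stadium eigenstates, with $r$ as in (6),*

$$\liminf_{k\to\infty}\ kr\,\Delta(0,0)\ \ge\ \frac{A_c}{A_B}\,\frac{32}{3\pi^2}. \tag{28}$$

To prove this, take $\phi=1$. By (8), $\psi^2$ tends weakly to one, so the spatial projection of $\mu$ is $d^2x$. By (23), $\mu$ is invariant along regular segments.

The full disk of each cap lies in the stadium. Flat walls do not change $v'$, so $v$ cannot vanish at two successive reflections from the arcs. Any trajectory that is regular through two such reflections therefore lies in $\mathcal G$. This includes every trajectory starting in a cap, unless it runs into one of the four junctions between arcs and flat walls.

The rays heading straight for a junction carry no mass. Otherwise, by invariance along lines, the mass within a small distance $R$ of the junction would be at least a constant times $R$, whereas it is at most $\pi R^2$. By invariance, their preimages carry no mass either. Taking $\mathcal G'$ to be the part of $\mathcal G$ over the open caps, we have $\mu(\mathcal G')=\mu_L(\mathcal G')=A_c$, and (26) gives (28).

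We next ask when the gaussian value is attained. Information about the two-point function on one coarser scale is enough, and no assumption on the dynamics is needed. Let $r_0=k^{-1/2-\epsilon}$ and $1/k\ll r\ll r_0$. Let $C^0_x$ be the autocorrelation function for a disk of radius $r_0$, and let $\chi\in C_c^\infty(B)$ be real. *If*

$$\sup_{|s|\le k^{-1/2}}\int d^2x\,\chi^4\bigl[C^0_x(s)-J_0(k|s|)\bigr]^2=o(\delta), \tag{29}$$

*then, for any shape $S$ and fixed $ks_1,ks_2$,*

$$\int d^2x\,\chi^4\prod_{i=1,2}\bigl[C_x(s_i)-J_0(k|s_i|)\bigr]=\Delta^G(s_1,s_2)\int d^2x\,\chi^4+o(\delta). \tag{30}$$

For a gaussian wave, each integral in (29) has mean $O(1/kr_0)=o(\delta)$. The hypothesis thus asks for less accuracy than that model predicts.

For the proof, take $u=\chi\psi$ and define $M_y$ as before. Sogge's interior estimate $\|\psi\|_{L^4}=O(k^{1/8})$ [18] shows that moving $\chi^2$ through either spatial average costs $O(r_0k^{1/4})=o(\delta^{1/2})$ in $L^2$. The Fourier multiplier of the average over the larger disk exceeds $\frac12$ for $|q|\le1/r_0$. By (29), the part of $M_y-\chi^2J_0(k|y|)$ with $|q|\le1/r_0$ therefore has norm $o(\delta^{1/2})$, uniformly for $|y|\le k^{-1/2}$.

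Put $\beta_j=\beta(2r_0q_j)$. By the consequence of (14), the shortest $q_j$ has $\beta_j=1$, while the longest has $\beta_j=0$. Hence

$$1-\beta_1=\beta_2+\beta_3-\beta_1\beta_2-\beta_1\beta_3-\beta_2\beta_3. \tag{31}$$

Let $I[m]$ be the Fourier representation of $\int d^2x\prod_{i=1}^4u(x+x_i)$ with a multiplier $m$ inserted, and write $J_{ij}=J_0(k|x_i-x_j|)$. The quantity $I[\beta_2]$ pairs the low-frequency parts of translates of $M_{x_1-x_3}$ and $M_{x_2-x_4}$. For $|x_i|\le\frac12k^{-1/2}$ it follows that

$$I[\beta_2]=J_{13}J_{24}\Bigl(\int\chi^4+o(1)\Bigr)+o(\delta^{1/2})\bigl(|J_{13}|+|J_{24}|\bigr)+o(\delta), \tag{32}$$

and similarly for $I[\beta_3]$. In each product term of (31), write one factor as a Fourier integral. This averages (32), or its analogue for $\beta_3$, over a displacement of size $r_0$ in both separations. Since $J_0(t)^2\le C/t$, each product term is $O(1/kr_0)+o(\delta)=o(\delta)$.

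Now split the left side of (30) with the multipliers $\beta_1$ and $1-\beta_1$. The first part is $o(\delta)$. Up to $o(\delta)$, the second is $\int d^2y\,U(y)\,I[1-\beta_1]$, where $U$ is the kernel of $|\hat w(rq)|^2$, $x_{1,2}=\frac12(y\pm s_1)$ and $x_{3,4}=\frac12(-y\pm s_2)$. Using (31), (32) and $\int d^2y\,UJ_{ij}^2=O(\delta)$ for the pairs that occur, we obtain

$$\int d^2x\,\chi^4\int d^2y\,U(y)\bigl[J_{13}J_{24}+J_{14}J_{23}\bigr]+o(\delta).$$

The $y$-integral is the one obtained in [2] from the gaussian pairing rule. The large-argument form of $J_0$ and the Riemann–Lebesgue lemma reduce it to $\Delta^G+o(\delta)$. This proves (30).

Finally, we note the limits of these results. We have not proved (29) for any chaotic billiard, so the matching upper bound remains conditional. Our argument stops at $r\sim k^{-1/2}$, and does not reach the macroscopic regions used in the numerical tests of [2]. It gives no bound for polygons or purely dispersing billiards, where some beams never focus. It is also specific to the plane, because in higher dimensions three long vectors $q_j$ can be mutually orthogonal.

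In summary, the covariance that Srednicki and Stiernelof derived from Berry's conjecture is a rigorous asymptotic lower bound for individual quantum ergodic eigenstates of ergodic billiards with a focusing arc, throughout the range $k^{-1}\ll r\le k^{-1/2-\epsilon}$. In the stadium, every eigenstate has intensity fluctuations of at least the predicted order. The predicted value itself follows from a single estimate on the two-point function.
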